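# Trace invariants determine the normal form at a simply resonant closed orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Zelditch and Iantchenko–Sjöstrand–Zworski proved that the trace invariants of a non-resonant closed orbit determine its quantum Birkhoff normal form. We allow resonances. For one independent resonance of any order at least 3, including a rational rotation angle, the invariants determine the full resonant normal form up to conjugacy, under explicit open and dense conditions. For two or more independent resonances this fails in general. However, a generic elliptic Birkhoff normal form, when one exists, is still determined.

## 1. Introduction

### Setting

Let $\gamma$ be a closed orbit of a self-adjoint semiclassical operator in dimension $n+1$. Its quantum monodromy $M(z)$ [SZ] is a unitary $h$-Fourier integral operator near $0\in\mathbb R^{2n}$, quantizing the Poincaré map at energy $z$. Let $P$ be the linear Poincaré map at $z=0$. We assume throughout that its eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$ are distinct. The *resonance lattice* is
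$$\Lambda=\{m\in\mathbb Z^n:\lambda^m=1\}.$$
Each nonzero $m\in\Lambda$ has order $|m|=\sum|m_j|\ge3$.

For $k\geq 1$ with $\det(1-P^k)\ne0$, we have $\operatorname{tr}M(z)^k\sim e^{ikI(z)/h}\sum_ja_{jk}(z)h^j$. The *trace invariants* are the Taylor coefficients of $I$ and the $a_{jk}$ at $z=0$.

By [SZ] and [ISZ, §5], they are determined by the coefficients of $\gamma$ in the Gutzwiller trace formula. This remains true for the $k$-th iterate when other iterates are degenerate. Indeed, both expansions depend continuously on finite jets of the symbol while $\det(1-P^k)\neq0$, and the identity relating them holds on the dense set where no $\lambda_j$ is a root of unity.

Two families $M,\tilde M$ are *conjugate* if a family of unitary Fourier integral operators intertwines them to infinite order at $(x,\xi,z,h)=0$. The Poincaré maps are then formally symplectically conjugate, and the original operators are conjugate to infinite order along the orbits [ISZ, Prop. 4.2].

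We always compare families with the same $P$. Its eigenvalues are themselves determined by the traces when none is a root of unity [F], and by the traces for $k=1,2$ when $n=1$.

### Previous results

If $\Lambda=0$, the trace invariants determine $M$ up to conjugacy. This is the main theorem of [ISZ], which extends results of Guillemin [G] and Zelditch [Z1, Z2]. The later treatments [GP, HP] also assume non-resonance.

For potential wells there is an analogous theorem [GPU]. Colin de Verdière [CdV] pointed out that at a resonance it recovers only the non-resonant part of the normal form. He asked whether the whole resonant normal form is determined modulo conjugation.

Popov and Topalov [PT] allow high-order resonances. Their results concern KAM tori along continuous isospectral deformations, and use eigenvalues rather than trace coefficients. I know of no result that recovers the conjugacy class of a resonant closed orbit from its trace invariants.

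### The resonant normal form

Let $\mathcal W=\mathbb C[[x,\xi,z,h]]$ with the Moyal product, graded by $\deg x_j=\deg\xi_j=1$ and $\deg z=\deg h=2$. Let $\mathcal A\subset\mathcal W$ be the subalgebra of $P$-invariant series. After a conjugation,
$$M(z)=e^{i(I_0+I_1z)/h}M_0\,e^{-iG/h},\qquad G\in\mathcal A\text{ real, with terms of degree}\ge3,\tag{1}$$
where $M_0$ is a metaplectic operator for $P$ times a constant phase.

To obtain (1), translate the fixed point to $0$. The linear part of $M_0^{-1}M(z)$ at $z=0$ is the identity, so this family has a logarithm [IS, Thm 3.2 and §5]. Then remove the non-invariant terms degree by degree, using $\mathcal W=\mathcal A\oplus\{g\circ P-g\}$. Conversely, Borel's lemma realizes formal conjugations by Fourier integral operators.

Choose complex linear forms $v_j^\pm$ with $M_0v_j^\pm M_0^{-1}=\lambda_j^{\pm1}v_j^\pm$ and $[v_j^-,v_k^+]=h\delta_{jk}$. Put
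$$\iota_j=\tfrac12(v_j^+v_j^-+v_j^-v_j^+),\qquad v^m=\prod_j(v_j^{\operatorname{sgn}m_j})^{|m_j|},\qquad \partial_m=\sum_j m_j\,\partial/\partial\iota_j .$$
Elements of $\mathcal A$ are sums $\sum_{m\in\Lambda}v^mf_m(\iota,z,h)$. We call $f_0$ the *diagonal part*. Let $Q(\iota,z,h)$ be the part of $G$ that is a quadratic form in $(\iota,z,h)$.

### New results

Suppose $\Lambda=\mathbb Zm$ and $d=|m|\geq3$. Exchanging $\lambda_j$ and $\lambda_j^{-1}$ where necessary, take all $m_j\ge0$. Let $b_\pm$ be the coefficients of $v^{\pm m}$ in $G$, and set
$$a=\tfrac12\partial_m^2Q\quad(\text{twist}),\qquad \ell=\partial_z\partial_mQ\quad(\text{detuning}).$$
The conjugate $\overline{v^m}$ is a multiple either of $v^{-m}$ or of $v^m$. We call the resonance *rotational* in the first case and *real* in the second. In the real case, let $M^\sharp$ be obtained from (1) by the substitution $v^{\pm m}\mapsto-v^{\pm m}$.

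**Theorem 1.** *Let $\Lambda=\mathbb Zm$ and assume:*

- *(a) $b_+b_-\neq0$.*
- *(b) If $d\ge5$: $a\ne0$, and $\partial_mQ$ is not a multiple of any $\iota_j+ch$ with $c\in\frac12\mathbb Z$. In the rotational case only $c\in\frac12+\mathbb Z$ need be excluded.*
- *(c) If $d\le4$: $\ell\ne0$. If $d=4$, also $a^2\ne4b_+b_-\prod m_j^{m_j}$.*

*Then every $\tilde M$ with the same trace invariants is conjugate to $M$ or, in the real case only, to $M^\sharp$. If each $\lambda_j$ is positive or lies on the unit circle, then $\tilde M$ is conjugate to $M$.*

The conditions are open and dense on a finite jet of $G$. No genericity is required of $\tilde M$.

For example, take $n=1$ and a rational rotation number with denominator $d\ge5$. Suppose $Q$ has no $h\iota$ term, as happens when the subprincipal symbol vanishes. The hypotheses then say only that the twist and the first resonant coefficient are nonzero. So the non-degenerate iterates determine all of the infinitely many formal invariants of the Poincaré map found by Gelfreich and Gelfreikh [GG].

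Neither the rank condition nor (a) can be dropped.

**Theorem 2.** *Let $P$ be elliptic with no resonance of order $\le4$.*

1. *If $\operatorname{rank}\Lambda\ge2$, then for an open dense set of finite jets of $G$ there is an $\tilde M$ with the same trace invariants whose Poincaré map is not formally symplectically conjugate to that of $M$.*
2. *If $\operatorname{rank}\Lambda=1$, there are non-conjugate $M,\tilde M$ that satisfy (b) and have the same trace invariants.*

In any rank, however, the traces detect and determine a generic Birkhoff normal form.

**Theorem 3.** *Let $P$ be elliptic with no $\lambda_j$ a root of unity. Suppose every nonzero $m\in\Lambda$ has $|m|\ge5$ and $\max_j|m_j|\ge3$. Suppose $G$ is a series in $(\iota,z,h)$ alone, and the Hessian $\partial_\iota^2Q$ lies outside the null set described in §7. Then every $\tilde M$ with the same trace invariants is conjugate to $M$.*

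I do not treat multiple eigenvalues of $P$. I also do not know whether time reversal, which produces the examples in Theorem 2, is generically the only ambiguity in higher rank.

## 2. From traces to moments

Put $\eta=h^{1/2}$, $\nu_j=\iota_j/h-\frac12$ and $\zeta=z/h$. Let $\mathsf A$ be the algebra generated by $\nu$, $\zeta$ and the $\eta^{-|m|}v^m$, $m\in\Lambda$. Its relations do not involve $h$, and $\mathcal A\subset\mathsf A[[\eta]]$.

By stationary phase, the microlocal trace of $M_0^kA$ is $c_k\tau(A)$, with $c_k\neq0$ and $\tau(1)=1$. Cyclicity gives $\tau(v_j^\pm A)=t_j^{\pm1}\tau(Av_j^\pm)$, where $t=\lambda^k$. For any $t\in(\mathbb C\setminus\{0,1\})^n$ these relations have a unique solution $\tau_t$. It depends only on the diagonal part, is linear over series in $(z,h)$, and satisfies
$$\tau_t\binom{\nu}{\alpha}=u^\alpha,\qquad u_j=\frac{t_j}{1-t_j},\quad\alpha\in\mathbb N^n.\tag{2}$$
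Since $M_0$ commutes with $G$,
$$\operatorname{tr}M(z)^k\sim c_k\,e^{ik(I_0+I_1z)/h}\,\tau_{\lambda^k}(e^{-ikG/h}).$$
The case $k=1$ determines $I_0$, $I_1$ and the phase of $M_0$, so we take these to be the same for $M$ and $\tilde M$.

Let $\Gamma=\{t\in(\mathbb C^*)^n:t^m=1\text{ for all }m\in\Lambda\}$ and $\Gamma'=\{t\in\Gamma:t_j\ne1\text{ for all }j\}$. Write $A\sim B$ if $\tau_t(A)=\tau_t(B)$ for all $t\in\Gamma'$. These $\tau_t$ are traces on $\mathsf A$, so $AB\sim BA$.

**Lemma 1.** *$M$ and $\tilde M$ have the same trace invariants if and only if*
$$G^k\sim\tilde G^k\quad\text{for all }k\ge1.\tag{3}$$

*Proof.* Sufficiency is clear. For necessity, each coefficient in $(\eta,\zeta)$ of $\tau_t(e^{-isG/h}-e^{-is\tilde G/h})$ is a polynomial in $(s,u)$. Multiply it by a high power of $\prod(1-t_j)$. This gives a polynomial $\Psi=\sum\psi_\alpha(s)t^\alpha$ with $\Psi(k,\lambda^k)=0$ for all $k\ge1$, including the degenerate $k$.

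The sequences $k\mapsto k^l\omega^k$, for distinct pairs $(l,\omega)$ with $\omega\neq0$, are linearly independent. So the sum of the $\psi_\alpha$ over each coset of $\Lambda$ vanishes, and $\Psi=0$ on $\mathbb C\times\Gamma$. Now expand in $s$. ∎

For $\Lambda=0$, (2) and (3) give $G=\tilde G$, which recovers the theorem of [ISZ]. In general, (3) is preserved when $\tilde G$ is conjugated by $e^{ig/h}$, for any real or complex $g\in\mathcal A$ of degree at least 3.

## 3. Traces for a single resonance

In §§3–5, $\Lambda=\mathbb Zm$ and (3) holds. The elements $S_\pm=\eta^{-d}v^{\pm m}$ satisfy
$$f(\nu)S_\pm=S_\pm f(\nu\pm m),\qquad S_+S_-=\Phi(\nu),\qquad S_-S_+=\Phi(\nu+m),$$
where $\Phi=\prod_j\nu_j(\nu_j-1)\cdots(\nu_j-m_j+1)$. Put $\Delta f=f(\nu+m)-f(\nu)$. The kernel $Z$ of $\Delta$ on $\mathbb C[\nu,\zeta]$ is central in $\mathsf A$.

Traces on such algebras are classified in [EKRS]. The next lemma says that the $\tau_t$ account for all of them.

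**Lemma 2.** *A polynomial $f(\nu,\zeta)$ satisfies $f\sim0$ if and only if $f=\Delta(\Phi g)$ for a polynomial $g$. In particular, $\sim$ is preserved by multiplication by $Z$. A nonzero $f\sim0$ has degree at least $d-1$ in $\nu$.*

*Proof.* Treat $\zeta$ as a parameter. By (2), $f\mapsto\tau_t(f)$ is a degree-preserving bijection $\mathbb C[\nu]\to\mathbb C[u]$.

In the coordinates $u$, the set $\Gamma'$ is Zariski dense in the hypersurface $(1+u)^m-u^m=0$. This polynomial has degree $d-1$. It is squarefree, because $t^m-1$ is squarefree and no $u_j$ or $1+u_j$ divides it. So the space of $f\sim0$ of degree $\le D$ has the same dimension as the space of polynomials of degree $\le D-d+1$.

The map $g\mapsto\Delta(\Phi g)=[S_-,gS_+]$ injects the latter space into the former, so it is onto. ∎

Fixing the values of $Z$ means restricting to a line $L$ of direction $(m,0)$ in $(\nu,\zeta)$-space. Let $\mathsf A_L$ be the corresponding quotient algebra, and let $p$ be an affine function with $\Delta p=1$. On $\mathsf A_L$, let $A\sim0$ mean that the diagonal part of $A$ lies in $\Delta(\Phi\,\mathbb C[p])$. By Lemma 2, relations $A\sim B$ descend to $\mathsf A_L$.

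A *generic* line is one outside a countable union of proper algebraic subsets. On a generic line, the $d$ roots of $\Phi(p)$ are distinct modulo $\mathbb Z$.

**Lemma 3.** *Let $L$ be generic, and let $r_1,r_2\in\mathbb C[p]$ have different degrees, where $\deg0=-\infty$. Then $r_1f+r_2f'\not\sim0$ for some even polynomial $f$.*

*Proof.* Suppose not. For roots $\alpha,\beta$ of $\Phi$, define $T(f)=F(\alpha)-F(\beta)$, where $\Delta F=f$. Then $T$ vanishes on elements $\sim0$. So the function
$$T\big((r_1+r_2\partial_p)e^{sp}\big)=\big(r_1(\partial_s)+s\,r_2(\partial_s)\big)\frac{e^{s\alpha}-e^{s\beta}}{e^s-1}$$
is odd in $s$. Comparing its highest-order poles at $s=\pm2\pi i$ gives
$$e^{2\pi i\alpha}-e^{2\pi i\beta}=\epsilon\,(e^{-2\pi i\alpha}-e^{-2\pi i\beta}),$$
where the sign $\epsilon$ depends only on $r_1,r_2$. Thus $w-\epsilon/w$ takes the same value at $d\ge3$ distinct points $w=e^{2\pi i\alpha}$. This is impossible. ∎

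**Lemma 4.** *Assume (a), and put $\kappa_\pm=\tilde b_\pm/b_\pm$. In the rotational case, $\kappa_+\kappa_-\ge0$. If $\kappa_+\kappa_-=1$, we can arrange $\tilde b_\pm=b_\pm$ by a linear conjugation fixing diagonal parts, followed in the real case possibly by $\sharp$.*

*Proof.* Since $G$ and $\tilde G$ are real, $\kappa_-=\bar\kappa_+$ in the rotational case, and $\kappa_\pm\in\mathbb R$ in the real case. Some real quadratic form in the span of the $\iota_j$ does not commute with $v^m$. Its flow multiplies $v^{\pm m}$ by $e^{\pm s\omega}$, where $\omega\ne0$ is imaginary in the rotational case and real in the real case. Choose $s$ appropriately. ∎

The automorphism $\sharp$ fixes diagonal parts, so it preserves (3).

Suppose each $\lambda_j$ is positive or lies on the unit circle. Then a real resonance involves only positive eigenvalues, so $m$ is primitive and some $m_j$ is odd. The real map $v_j^\pm\mapsto-v_j^\pm$ induces $\sharp$. Hence the last sentence of Theorem 1 follows from the rest of it.

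## 4. Proof of Theorem 1 for $d\ge5$

We treat $G$ as a formal Hill operator. The moments determine its eigenvalue, the eigenvalue determines its gaps, and the gaps determine the resonant terms.

### 4.1. A filtration

As in [GG], we give $v^{\pm m}$ the same weight as $\iota^2$. Put $\delta=d-4\geq1$ and
$$X=h^{-2}v^m=\eta^\delta S_+,\qquad Y=h^{-2}v^{-m}=\eta^\delta S_- .$$
Assign *order* $2k+\deg f$ to $X^kf(\nu,\zeta)$ and $Y^kf(\nu,\zeta)$. Let $\mathcal B$ be the algebra of series $\sum_{l\ge0}h^lA_l$, where each $A_l$ is a finite sum of such terms. In $\mathcal B_0=\mathcal B/h\mathcal B$ we have $XY=YX=0$. Moreover,
$$H:=G/h^2=\sum_{l\ge0}h^lH_l,\qquad\operatorname{ord}H_l\le l+2,\qquad H_0=q+b_+X+b_-Y,$$
where $q=Q(\nu+\frac12,\zeta,1)+\text{const}$. Conversely, $h^l\gamma\in\mathcal A$ whenever $\operatorname{ord}\gamma\le l$.

By (3), $q\sim\tilde q$. Since $2<d-1$, Lemma 2 gives $q=\tilde q$. As $a\neq0$, we can choose $p$ so that $q=ap^2+q_0$ with $q_0\in Z$. Note that $\mathbb C[\nu,\zeta]=Z[p]$.

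**Lemma 5.** *Every $R\in\mathcal B_0$ of order $\le l+2$ can be written as*
$$R=i[\gamma,H_0]+r+X\rho(H_0),$$
*with $\operatorname{ord}\gamma\le l+1$, $r\in Z[p]$, and $\rho$ a polynomial over $Z$.*

*Proof.* We have $b_+X^2f(p)=Xf(p-1)(H_0-q)$, and similarly for $Y$. So $R$ is a sum of a diagonal term and terms $XfH_0^k$, $YfH_0^k$, without increase of order. The identity
$$[fH_0^k,H_0]=\big\{b_+X\,(f(p+1)-f(p))+b_-Y\,(f(p-1)-f(p))\big\}H_0^k$$
removes the $Y$-terms. Next,
$$[H_0,Xp^eH_0^k]=X\big\{a(2p+1)p^e+(p^e-(p-1)^e)(q-H_0)\big\}H_0^k .$$
Regarded as a polynomial in $p$ and $H_0$, the expression in braces is $a(e+2)p^{e+1}$ plus lower powers of $p$. This removes all positive powers of $p$ from the $X$-terms. At each step, the element commuted with $H_0$ has order one less than the term removed. ∎

### 4.2. The moments determine the formal eigenvalue

Fix a generic line. Reality of $G,\tilde G$ is not used in §§4.2–4.3.

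We have $H=q+O(\eta)$ in $\mathsf A_L[[\eta]]$, and $[q,S_\pm^kf]=S_\pm^k(q(p\pm k)-q(p))f$. So, allowing coefficients rational in $p$, we can diagonalize order by order:
$$H=UEU^{-1},\qquad U=1+O(\eta),\qquad E=q+O(\eta)\in\mathbb C(p)[[\eta]].$$

**Lemma 6.** *$E=\tilde E$.*

*Proof.* Suppose $\tilde E-E=\eta^Ne+O(\eta^{N+1})$ with $e\ne0$. Work modulo $\eta^{N+1}$. Write $U,\tilde U$ with rational coefficients to the right of the $S_\pm^k$, and their inverses with coefficients to the left. These coefficients, together with those of $E,\tilde E$, have finitely many poles.

Choose a nonzero polynomial $\chi$ vanishing to high order at $q(0)$ and at the values of $q$ at all these poles. Then $U\chi(E)$ and $g(E)\chi(E)U^{-1}$ have polynomial coefficients for every polynomial $g$. For $f=\chi^2g$ we obtain
$$f(H)=\big(U\chi(E)\big)\big(g(E)\chi(E)U^{-1}\big)\sim f(E).$$
The same holds for $\tilde H$. Hence (3) gives $f'(q)e\sim0$.

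In terms of the arbitrary even polynomial $\varphi(p)=g(q(p))$, this says $r_1\varphi+r_2\varphi'\sim0$, where
$$r_1=e\,(\chi^2)'(q),\qquad r_2=e\,\chi^2(q)/(2ap).$$
These are polynomials with $\deg r_2=\deg r_1+1$, contradicting Lemma 3. ∎

### 4.3. The eigenvalue determines the gaps

Call $j\ge1$ *good* if $\prod_{i=1}^j\Phi(i-j/2)\ne0$, with $\Phi$ written in the coordinate $p$.

The root of $\Phi$ given by $\nu_i=k$ has $p$-coordinate $p-(\nu_i-k)/m_i\in Z$. If this function is non-constant, it avoids $\frac12\mathbb Z$ on a generic line. If it is constant, then $\partial_mQ$ is a multiple of some $\iota_i+ch$, and the root is $(k+\frac12+c)/m_i$. So by (b), every even $j$ is good, and in the real case every $j$ is good.

**Lemma 7.** *Let $j$ be good and put $\mu=q(j/2)$.*

1. *$(b_+b_-)^j=(\tilde b_+\tilde b_-)^j$.*
2. *If $\tilde H\equiv H+h^lX\rho(H_0)\pmod{h^{l+1}\mathcal B}$ with $l\geq1$, then $\rho(\mu)=0$.*

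*Proof.* **Step 1: matrices.** Let $s$ be a variable. Represent $\mathsf A_L$ on a basis $(e_i)_{i\in\mathbb Z}$ by
$$p\,e_i=(s+i)e_i,\qquad S_+e_i=e_{i+1},\qquad S_-e_i=\Phi(s+i)e_{i-1}.$$
Let $\mathcal O\subset\mathbb C(s)$ be the ring of functions regular at $s=-j/2$. Call a matrix *admissible* if its $(i,k)$ entry lies in $\eta^{\delta|i-k|}\mathcal O[[h]]$. Admissible matrices form an algebra containing the image of $\mathcal B$. The maps
$$(\pi_\pm A)_{ik}=\big(\eta^{\mp\delta(i-k)}A_{ik}\big)\big|_{h=0,\ s=-j/2}$$
are homomorphisms to lower and upper triangular matrices, respectively.

**Step 2: a $2\times2$ block.** Let $J=\{0,j\}$ and $V=H-q$. We solve $HW=W\mathcal M$, where $\mathcal M$ is a $J\times J$ matrix and $W$ is a $\mathbb Z\times J$ matrix whose $J\times J$ block is the identity. With a subscript $J$ denoting that block, the equations are $\mathcal M=q_J+(VW)_J$ and
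$$(q(s+k)-q(s+i))\,W_{ik}=\big(VW-W(VW)_J\big)_{ik}\qquad(i\notin J,\ k\in J).$$
The factors on the left are units of $\mathcal O$, and $V=O(\eta)$. So iteration gives admissible solutions $W,\mathcal M$. It also shows that if $\tilde H-H$ is $h^l$ times an admissible matrix, then so are $\tilde W-W$ and $\tilde{\mathcal M}-\mathcal M$.

The matrix $(U^{-1}W)_J=1+O(\eta)$ conjugates $\mathcal M$ to $\operatorname{diag}(E(s),E(s+j))$. By Lemma 6, $\mathcal M$ and $\tilde{\mathcal M}$ have the same discriminant. Write
$$\mathcal M_{j0}=\eta^{j\delta}B_+,\qquad\mathcal M_{0j}=\eta^{j\delta}B_-,\qquad\omega=\mathcal M_{00}-\mathcal M_{jj}=-aj(2s+j)+O(h).$$
Then $\omega^2+4h^{j\delta}B_+B_-=\tilde\omega^2+4h^{j\delta}\tilde B_+\tilde B_-$. By Hensel's lemma, $\omega+\tilde\omega$ has a zero $s_*=-j/2+O(h)$ in $\mathbb C[[h]]$. Therefore
$$(B_+B_-)(s_*)=(\tilde B_+\tilde B_-)(s_*).\tag{4}$$

**Step 3: leading terms.** Let $\beta_\pm$ be the value of $B_\pm$ at $h=0$, $s=-j/2$. Restrict to the indices $0,\dots,j$. Put $K=\pi_+H=q+b_+S_+$, and let $\psi$ be column $0$ of $\pi_+W$. Then
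$$(K-\mu)\psi=\beta_+e_j,\qquad\psi_0=1,\quad\psi_j=0.\tag{5}$$
The diagonal entries of $K-\mu$ are $-a\,i(j-i)$, so (5) determines $\psi$ and $\beta_+$. Solving it, and the corresponding system for $\pi_-$, gives
$$\beta_+=\frac{b_+^j}{a^{j-1}(j-1)!^2},\qquad\beta_-=\frac{b_-^j\prod_{i=1}^j\Phi(i-j/2)}{a^{j-1}(j-1)!^2}.$$
(This is the familiar computation of the gaps of Mathieu's equation; compare [AS].) Setting $h=0$ in (4) proves part 1.

**Step 4: first variation.** For part 2, subtract $HW=W\mathcal M$ from $\tilde H\tilde W=\tilde W\tilde{\mathcal M}$, divide by $h^l$, and apply $\pi_+$. Denote the resulting variations by dots. Row $0$ shows that the variation of $\mathcal M_{00}$ is zero. Column $0$ then reads
$$(K-\mu)\dot\psi+S_+\rho(K)\psi=\dot\beta_+e_j,\qquad\dot\psi_0=\dot\psi_j=0.$$
By (5), $\rho(K)\psi-\rho(\mu)\psi$ is a multiple of $e_j$, which $S_+$ kills in our range of indices. So this system is $\rho(\mu)$ times the derivative of (5) with respect to $b_+$. Hence $\dot\beta_+=j\rho(\mu)\beta_+/b_+$.

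Since $\pi_-X=0$, the same argument gives $\dot\beta_-=0$. The coefficient of $h^l$ in the difference of the two sides of (4) now yields $j\rho(\mu)\beta_+\beta_-/b_+=0$. As $j$ is good, $\rho(\mu)=0$. ∎

### 4.4. Conclusion

Apply Lemma 7(1) with $j=2$ in the rotational case and $j=1$ in the real case. By Lemma 4 we may then assume $\tilde H_0=H_0$.

Suppose inductively that $\tilde H\equiv H+h^lR\pmod{h^{l+1}\mathcal B}$, with $l\geq1$. Decompose $R$ by Lemma 5. Since $h^{l+1}\gamma\in\mathcal A$, replacing $\tilde H$ by $e^{-ih^l\gamma}\tilde He^{ih^l\gamma}$ preserves (3). It replaces $R$ by $r+X\rho(H_0)$.

For this new operator, $\tilde H-H=\eta^{2l}r+O(\eta^{2l+1})$. So (3) gives $rq^k\sim0$ for all $k\geq0$. By Lemma 3, $r$ vanishes on generic lines, hence identically. By Lemma 7(2), $\rho$ has infinitely many zeros on each generic line, so $\rho=0$.

Thus the original $R$ equals $i[\gamma,H_0]$. Since $R$ and $H_0$ are real, we may replace $\gamma$ by its real part. A unitary conjugation therefore achieves $\tilde H\equiv H\pmod{h^{l+1}\mathcal B}$. The degrees of the generators $h^{l+1}\gamma$ tend to infinity, so the product of these conjugations converges formally. ∎

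## 5. Proof of Theorem 1 for $d=3,4$

The series $G(0,0,z,0)=\tau_t(G)|_{h=0}$ is the same for $G$ and $\tilde G$. Subtract it from both, and regrade so that $\deg z=d-2$. The lowest part of $G$ is then
$$G_0=F(\iota,z,h)+b_+v^m+b_-v^{-m}.$$
It has degree $d$, and $F$ has degree at most $d-2$ in $\iota$.

Lemma 2 gives $F=\tilde F$. Since $\tau_t(\Phi)=m!\,u^m\neq0$, the relation $G_0^2\sim\tilde G_0^2$ gives $b_+b_-=\tilde b_+\tilde b_-$. By Lemma 4 we may assume $G_0=\tilde G_0$.

If $R$ is the lowest homogeneous part of $\tilde G-G$, then (3) gives $RG_0^k\sim0$ for all $k\geq0$. The next lemma shows that $R=\frac ih[g,G_0]$. We may take $g$ real and homogeneous, of degree $\deg R-d+2\ge3$. Successive conjugations then finish the proof as in §4.4.

**Lemma 8.** *If $R\in\mathcal A$ is a polynomial and $RG_0^k\sim0$ for all $k\ge0$, then $R\in h^{-1}[\mathcal A,G_0]$.*

*Proof.* Say $m_1>0$. In this proof put $p=\iota_1/m_1$ and $J_i=\iota_i-m_ip$ for $i>1$. The $J_i$ are central. Subtracting a central term, which Lemma 2 permits, and rescaling $z$, we may assume $G_0=zp+G'$ with $G'$ independent of $z$. Put $c=b_+b_-\prod m_j^{m_j}$ and
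$$\Pi(p,E,z)=(E-zp-ap^2)^2-4cp^d,$$
where $a$ is replaced by $0$ if $d=3$. By (a) and (c), $\Pi$ has degree $d$ in $p$, with constant nonzero leading coefficient.

**Step 1: reduction.** Modulo $(J,z,h)$, the polynomial part of $\mathcal A$ is $\mathbb C[p,E]\oplus w\,\mathbb C[p,E]$, where $E=G_0$, $w=b_+v^m-b_-v^{-m}$ and $w^2=\Pi$. The derivation $h^{-1}[\cdot,G_0]$ sends $p\mapsto w$, $E\mapsto0$ and $w\mapsto\frac12\Pi_p$.

Its image contains $w\,\mathbb C[p,E]$. It also contains all $\mathbb C[E]$-multiples of $ep^{e-1}\Pi+\frac12p^e\Pi_p$, for $e\ge0$. This polynomial has degree $e+d-1$ in $p$ and constant leading coefficient. By induction on degree, modulo $h^{-1}[\mathcal A,G_0]$ we may therefore assume
$$R=\sum_{i=0}^{d-2}p^i\rho_i(G_0,J,z,h).$$
This change preserves the hypothesis. We show that all the polynomials $\rho_i$ vanish.

**Step 2: averaging.** We have $h^{-1}[p,v^{km}]=kv^{km}$. So there is $g=O(z^{-1})$, a series in $z^{-1}$ with polynomial coefficients, such that $\Theta=\exp(h^{-1}\operatorname{ad}g)$ makes $\Theta G_0=z(p+O(z^{-1}))$ diagonal. The automorphism $\Theta$ preserves every $\tau_t$, $t\in\Gamma'$.

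Let $\langle R\rangle$ be the diagonal part of $\Theta R$. If it were nonzero, its leading coefficient $r$ in $z^{-1}$ would satisfy $rp^k\sim0$ for all $k$. This contradicts Lemma 3, applied with the coordinate $p/h$. So $\langle R\rangle=0$.

Suppose some $\rho_i\ne0$, and take the coefficient of a lowest-degree monomial in $(J,h)$ occurring in the $\rho_i$. This gives a nonzero polynomial $\rho(p,E,z)$, of degree $\le d-2$ in $p$, with $\langle\rho(p,G_0,z)\rangle=0$ modulo $(J,h)$. From now on we work modulo $(J,h)$, in a commutative Poisson algebra.

**Step 3: a period vanishes.** Fix $y\in\mathbb C$, put $E=zy$, and expand $(E-G_0)^{-1}$ in powers of $z^{-1}$. The diagonal part of a Poisson bracket is a $p$-derivative. So the functional "residue at $p=y$ of the diagonal part" is $\Theta$-invariant.

It therefore vanishes on $\rho(p,G_0,z)/(E-G_0)$. It also vanishes on $\rho(p,E,z)/(E-G_0)$, which differs from this by a polynomial. By the binomial series, the diagonal part of $(E-G_0)^{-1}$ is $\Pi^{-1/2}$. For large $|z|$ the expansions converge on $|p-y|=1$, and so
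$$\oint_{|p-y|=1}\frac{\rho(p,E,z)\,dp}{\sqrt\Pi}=0.\tag{6}$$
By Rouché's theorem, the circle encloses exactly two roots of $\Pi$.

**Step 4: all periods vanish.** We use monodromy, as in Ilyashenko's work on Abelian integrals. Continue (6) analytically over the set of $(E,z)$ where $\Pi$ has distinct roots $p_1,\dots,p_d$. The monodromy images of the enclosed pair form a connected graph on the roots:

- For $d=3$, $\Pi$ is irreducible, so the monodromy is transitive on roots and hence on pairs.
- For $d=4$, $\Pi=\prod_\pm\big(E-zp-(a\pm2\sqrt c)p^2\big)$. The pair contains one root of each factor. The two discriminants are distinct and irreducible, so the roots of each factor can be exchanged independently.

The affine curve $w^2=\Pi$ has first homology of rank $d-1$. Each $p-p_i$ has a double zero on it, so its winding number modulo 2 is defined on homology. For a monodromy image of our cycle, these numbers form the indicator vector of the corresponding pair. A spanning tree of the graph thus gives $d-1$ cycles that are independent modulo 2, hence over $\mathbb Q$.

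So all periods of $\rho\,dp/w$ vanish, and $\rho\,dp/w=d(wf)$ for a polynomial $f(p)$. But then $\rho=\Pi f'+\frac12\Pi_pf$ is zero or has degree at least $d-1$. For generic $(E,z)$ this is a contradiction. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Choose coordinates in which $P$ is a product of rotations, and take each $v_j^\pm$ to be a real multiple of $x_j+i\xi_j$ or $x_j-i\xi_j$. Time reversal, $A^\vartheta(x,\xi)=A(x,-\xi)$, is an anti-automorphism of $\mathcal A$ that preserves diagonal parts. By Lemma 1, $G$ and $G^\vartheta$ give the same trace invariants.

By uniqueness of the Jordan decomposition on jets, a conjugacy between two normal forms (1) commutes with $P$. It is therefore a rotation $\theta\in\mathbb T^n$ composed with $e^{ig/h}$, where $g\in\mathcal A$ is real of degree $\ge4$. It carries one $G$ to the other, up to a function of $(z,h)$. The same holds for classical conjugacies.

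**Part 2.** Take $Q$ satisfying (b), and put $G=Q+\operatorname{Re}\big((z+ih)v^m\big)$. Then $G^\vartheta=Q+\operatorname{Re}\big((z-ih)v^m\big)$. In degree $d+2$, a conjugacy would give
$$\theta^m(z+ih)-(z-ih)\in\mathbb C\,\partial_mQ.$$
Since $a\ne0$, the form $\partial_mQ$ involves $\iota$. So the left side must vanish, which is impossible.

**Part 1.** Set $z=h=0$ and $r=\operatorname{rank}\Lambda$. Fix $Q$ with non-degenerate Hessian. Write the $D$-jet of $G$ as $Q+V$, where $V=\sum V_m(\iota)v^m$ lies in the space $\mathcal V$ of real invariant polynomials with terms of degrees $5,\dots,D$.

Let $\mathcal Z$ be the semialgebraic set of triples $(\theta,g,V)$, with $g$ of degrees $4,\dots,D-2$, such that $(\theta,g)$ carries $G$ to $G^\vartheta$ through degree $D$. The equation in degree $e$ has the form
$$\theta^*\big(V^{(e)}+\{g^{(e-2)},Q\}\big)-(V^{(e)})^\vartheta=\text{a function of $\theta$ and lower-degree terms}.$$
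In the associated homogeneous linear equation, $V^{(e)}$ determines $g^{(e-2)}$ up to a polynomial in $\iota$. The equation also forces $\theta^mV_m=\overline{V_m}$ on the real hyperplane $\partial_mQ=0$. For each pair $\pm m\ne0$, this is one real condition per coefficient of the restriction of $V_m$ to that hyperplane.

Summing over $e\leq D$ and $m$ gives at least $c_0D^{r+n-1}$ independent conditions for large $D$, with $c_0>0$ independent of $Q$. Counting fibre dimensions degree by degree,
$$\dim\mathcal Z\le\dim\mathcal V+O(D^n)-c_0D^{r+n-1}.$$
For $r\ge2$ and large $D$, this is less than $\dim\mathcal V$. So the jets $(Q,V)$ conjugate to their time reversal lie in a semialgebraic set of positive codimension. Such a set is nowhere dense. ∎

## 7. Proof of Theorem 3

The theorem is an analogue of Borg's theorem that a Hill operator with no gaps has constant potential. We may assume $\Lambda\neq0$, so $n\geq2$.

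No coordinate vector lies in $\Lambda\otimes\mathbb R$, because no $\lambda_j$ is a root of unity. So there is a real vector $\sigma\perp\Lambda$ with all $\sigma_j\ne0$. Exchanging $\lambda_j^{\pm1}$ where necessary, assume all $\sigma_j>0$. The *clusters* $C=(\nu+\Lambda)\cap\mathbb N^n$ are then finite.

Write $H=G/h^2=q(\nu,\zeta)+O(\eta)$ and $B=\partial_\iota^2Q$. For nonzero $m\in\Lambda$, put
$$D_m=q(\nu+m,\zeta)-q(\nu,\zeta)=\big\langle Bm,\ \nu+\tfrac12\mathbf 1+\tfrac12m\big\rangle+(\partial_mQ)(0,\zeta,1).$$
We require:

- (i) $\det B\ne0$, and for every nonzero $m\in\Lambda$, $\langle Bm,m\rangle\neq0$ and $Bm$ is not parallel to a coordinate axis;
- (ii) $D_m(\nu,\cdot)\not\equiv0$ whenever $\nu,\nu+m\in\mathbb N^n$.

For fixed values of the other coefficients of $Q$, these conditions exclude countably many proper algebraic sets of matrices $B$. This is the null set in the statement. By (i), the $D_m$ are non-constant and pairwise non-proportional, and none is a multiple of any $\nu_j+c$.

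**Step 1: cluster spectra.** Represent $\eta^{-1}v_j^+$ and $\eta^{-1}v_j^-$ by $y_j$ and $\partial_{y_j}$ on $\mathbb C[y]$. Then $\mathsf A$ preserves the span of the monomials $y^\nu$ in each cluster. By (2), for $t\in\Gamma$ with all $|t_j|<1$,
$$\tau_t(A)=\prod_j(1-t_j)\sum_Ct^C\operatorname{tr}_CA,$$
where $t^C=t^\nu$ for any $\nu\in C$.

Take $t=e^{-\sigma}\theta$, with $\theta$ in the compact group $\Gamma\cap\mathbb T^n$, whose character group is $\mathbb Z^n/\Lambda$. Taking Fourier coefficients in (3) shows that $H$ and $\tilde H$ have the same characteristic polynomial on each cluster.

Moreover, $\prod(1-t_j)^2\,\tau_t(q-\tilde q)$ is a polynomial in $t$ with exponents in $\{0,1,2\}^n$. These exponents are distinct modulo $\Lambda$, so the polynomial vanishes and $q=\tilde q$. By (ii), $q$ has simple spectrum over $\mathbb C(\zeta)$ on each cluster. Thus the eigenvalue of $\tilde H$ with leading term $q(\nu)$ equals $H(\nu)$.

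**Step 2: removing the difference.** Suppose $\tilde H-H=\eta^NR+O(\eta^{N+1})$, with $N\geq1$. Write $R=\sum R^{(m)}$, where $R^{(m)}=\eta^{-|m|}v^mR_m(\nu,\zeta)$. Let $K$ be the diagonal part of $\tilde H-H$. For $\nu\in\mathbb N^n$ with all entries large, second-order perturbation theory gives
$$0=K(\nu)-\eta^{2N}\sum_{m\ne0}\frac{(R^{(-m)}R^{(m)})(\nu)}{D_m(\nu)}+O(\eta^{2N+1}).$$
These $\nu$ are Zariski dense. So $R_0=0$, and the finite sum is a polynomial in $(\nu,\zeta)$. Hence each $D_m$ divides $R^{(-m)}R^{(m)}$.

Since $R$ is self-adjoint, this product is $\pm\overline{R_m}R_m$ times factors of the form $\nu_j+c$. As $D_m$ is real and irreducible, it divides $R_m$.

It follows that the lowest term of $\tilde G-G$ is $\frac ih[g,Q]$, for a real $g\in\mathcal A$ of degree $N+2$. Conjugating it away and iterating proves the theorem. ∎
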